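\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\EY}{{\overline Y}}\newcommand{\EU}{{\overline U}}
\newcommand{\Echi}{{\overline\chi}}\newcommand{\LL}{\mathcal{L}}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theorem}[equation]{Theorem}

\begin{document}

\title{A Strict Hierarchy Between the $U$-Polynomial and Its Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merino and Noble proved that the extended $U$-polynomial, the extended
polychromate and the extended Tutte symmetric function are equivalent. We
place their theorem at the top of an infinite chain of equivalences, whose
first level consists of the three ordinary functions, and find exactly which
non-negative evaluations of the extended Tutte symmetric function each level
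determines on simple graphs. No two levels are equivalent, even for graphs of
arbitrarily large connectivity and girth. In particular, simple graphs with
the same $U$-polynomial can have different extended $U$-polynomials, which
settles the simple case of a problem of Merino and Noble. We also answer a
question of Markstr\"om and disprove both implications in a conjecture of
Kirillov, Nenashev, Shapiro and Vaintrob.
\end{abstract}

\section{Introduction}

This paper settles, for simple graphs, a problem left open by Merino and
Noble~\cite{MN} about the relative strength of some graph polynomials and
symmetric functions. An invariant $P$ \emph{determines} an invariant $Q$ on a
class of graphs if $P_G=P_H$ implies $Q_G=Q_H$ for all $G$ and $H$ in the
class. When the class consists of all graphs we write $P\succ Q$, and we call
$P$ and $Q$ \emph{equivalent} if each determines the other.

The work of Noble and Welsh~\cite{NW} and Sarmiento~\cite{Sar} shows that the
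$U$-polynomial, Stanley's Tutte symmetric function~\cite{Sta} and Brylawski's
polychromate~\cite{Bry} are equivalent. Each has an extended, or strong,
version that counts edges separately in each component, colour class or
block. The main theorem of~\cite{MN} is that the extended versions are again
equivalent. That paper ends by asking for two loopless graphs that have the
same $U$-polynomial and different extended $U$-polynomials.

Markstr\"om~\cite{Mar} found by computer that there is no simple pair on at
most ten vertices, and asked whether $U$ determines the homomorphism
polynomial of order two. Recently Kirillov, Nenashev, Shapiro and
Vaintrob~\cite{KNSV} found a pair with multiple edges. They recorded the
problem for simple graphs as open and extended the computation to eleven
vertices. They also conjectured that $U$ and their loopy polynomial determine
each other on simple graphs, and asked whether the loopy polynomial determines
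the extended $U$-polynomial on loopless graphs.

The extended Tutte symmetric function has an edge variable for every colour,
whereas the ordinary one has a single edge variable. We allow $k$ of them and
show that the equivalence of the three functions persists for every $k$. The
ordinary and extended equivalences are the cases $k=1$ and $k\geq |V|$. Our
main result, Theorem~\ref{th:main}, says exactly how far the $k$th level
reaches. On simple graphs it determines an evaluation of the extended Tutte
symmetric function, with positive vertex weights and non-negative edge
weights, if and only if the edge variables take at most $k$ non-zero values
or the evaluation belongs to one explicit family that depends only on the
degree sequence. It follows that the hierarchy is strict, even for graphs of
large connectivity and girth. The same method shows that the two questions
above have negative answers and that both halves of the conjecture fail.

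The key step turns a linear dependence between small graphs into an equality
between the invariants of two large ones. We attach the small graphs to a
graph on which an alternating group acts, once in an even order and once in
an odd order, so that the difference is a sum of determinants. This is in the
spirit of Tutte's rotors~\cite{Tut74} and of the parity construction of Cai,
F\"urer and Immerman~\cite{CFI}. Highly connected graphs with equal Tutte
polynomials and $V$-functions were built by Bollob\'as, Pebody and
Riordan~\cite{BPR}, and graphs of large girth with equal $U$-polynomials by
Aliste-Prieto, Crew, Spirkl and Zamora~\cite{ACSZ}. Our additional task is to
make a prescribed finer invariant differ. For the Tutte polynomial, the
related question of which homomorphism functions are specializations was
answered by Garijo, Goodall and Ne\v{s}et\v{r}il~\cite{GGN}.

Section two sets up notation for colourings of graphs with terminals, and
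section three recalls the polynomials involved. The intermediate functions
and all of our results are in section four, which includes an explicit planar
pair on $21$ vertices. The last section lists some problems that remain.

\section{Colourings and terminals}

Graphs are finite, and loops and multiple edges are allowed. These count as
cycles of length one and two, so a graph of girth at least three is simple. A
forest has infinite girth. We write $n$ for the number of vertices and $G|A$
for the spanning subgraph of $G$ with edge set $A$.

For an alphabet $\vect x=(x_1,x_2,\ldots)$ let $p_a(\vect x)=\sum_i x_i^a$.
For an integer partition $\tau=(n_1,\ldots,n_h)$ let
$m_\tau(\vect x)=\sum x_{i_1}^{n_1}\cdots x_{i_h}^{n_h}$, summed over all
sequences of distinct indices. The $p_a$ are algebraically independent and
the $m_\tau$ are linearly independent.

A \emph{point} is a list $\xi=(x_1,\ldots,x_q;t_1,\ldots,t_q)$ of real
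numbers, where $q\geq1$ is arbitrary. Its set of \emph{colours} is
$Q=\{1,\ldots,q\}$. We put $y_c=1+t_c$, let $X$ be the diagonal matrix with
entries $x_c$, and let $M$ be the symmetric matrix with entries
$M(c,d)=1+t_c\delta(c,d)$, where $\delta$ is the Kronecker delta. The point
is \emph{non-negative} if $x_c>0$ and $t_c\geq-1$ for all $c$. For a map
$\sigma:S\to Q$ we write $x^\sigma=\prod_{v\in S}x_{\sigma(v)}$.

Following Freedman, Lov\'asz and Schrijver~\cite{FLS}, we associate a
function with a graph $H$ that has a distinguished set $S$ of vertices,
called \emph{terminals}. At a given point, and for $\sigma:S\to Q$, it is
\[
f_H(\sigma)=\sum_{\phi}\prod_{v\in V(H)\setminus S}x_{\phi(v)}
\prod_{uv\in E(H)}M(\phi(u),\phi(v)),
\]
where $\phi$ runs over the maps $V(H)\to Q$ that extend $\sigma$. To
\emph{glue} graphs with the same terminals is to take their disjoint union
and identify corresponding terminals, keeping all edges. Gluing multiplies
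the functions.

A graph with one terminal is \emph{rooted}, and its function depends on a
single colour $c$. Put $s=\sum_d x_d$, $\beta=\sum_d x_d^2t_d$ and
$w=w_c=x_ct_c$. If $H'$ is formed from $H$ by joining a new root to the old
one, then
\begin{equation}\label{eq:shift}
f_{H'}(c)=\sum_dM(c,d)x_df_H(d)=\sum_dx_df_H(d)+wf_H(c).
\end{equation}
So the star with $j$ edges, rooted at its centre, has function $(s+w)^j$. The
path $P$ with two edges, rooted at an end, and the triangle $K$ have
functions
\begin{equation}\label{eq:small}
f_P=s^2+\beta+sw+w^2,\qquad f_K=(s+w)^2+\beta+(2+t_c)w^2.
\end{equation}
The second formula comes from
$f_K(c)=(s+w)^2+\sum_dx_d^2t_dM(c,d)^2$.

We shall use three standard facts. First, the (Zariski) \emph{closure} of a
subset of $\reals^q$ is the set of common zeros of the polynomials vanishing
on it, and the subset is \emph{dense} if its closure is $\reals^q$. The
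closure of a Cartesian product is the product of the closures, and a
polynomial operation that preserves a set also preserves its closure.

Second, call $\Delta(\ell)=\sum_\mu c_\mu\mu^\ell$ an \emph{exponential sum}
if $\mu$ runs over finitely many distinct non-zero reals. By Vandermonde's
determinant, an exponential sum that is non-zero at one integer is non-zero
at arbitrarily large integers.

Third, for all $\kappa\geq2$, $g$ and $h$ there is a $\kappa$-connected graph
of girth at least $g$ having $h$ vertices at mutual distance at least $g$.
Indeed, Erd\H{o}s~\cite{Erd} proved that there are graphs of arbitrarily
large girth and chromatic number, and hence of large girth and minimum
degree. Mader~\cite{Mad} proved that a simple graph of average degree at
least $4\kappa$ has a $\kappa$-connected subgraph. So there is a
$\kappa$-connected graph of girth at least $gh$, and we may space $h$
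vertices along one of its shortest cycles.

\section{A family of polynomials}

The extended $U$-polynomial is
\[
\EU_G(\vect z)=\sum_{A\subseteq E}\prod_C z_{|V(C)|,\,|E(C)|-|V(C)|+1},
\]
the product being over the components $C$ of $G|A$. The extended
polychromate, introduced as the strong polychromate by Bollob\'as and
Riordan~\cite{BR}, is
\[
\Echi_G(\vect v)=\sum_\pi\prod_{B\in\pi}v_{|B|,e(B)},
\]
where $\pi$ runs over the partitions of $V$ and $e(B)$ counts the edges with
both ends in $B$. The extended Tutte symmetric function is
\[
\EY_G(\vect x,\vect t)=\sum_{\phi:V\to\{1,2,\ldots\}}x^\phi
\prod_c(1+t_c)^{b_c(\phi)},
\]
where $b_c(\phi)$ counts the edges with both ends coloured $c$. The ordinary
functions $U$, $\chi$ and $Y$ result from the substitutions
$z_{a,b}=u_a(y-1)^b$, $v_{a,b}=u_ay^b$ and $t_c=t$ respectively. The
following is the main theorem of~\cite{MN}.

\begin{theorem}
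The functions $\EU$, $\Echi$ and $\EY$ are equivalent, and
\begin{equation}\label{eq:MN}
\EY_G(\vect x,\vect t)=\EU_G\Big(z_{a,b}=\sum_cx_c^at_c^{a+b-1}\Big).
\end{equation}
\end{theorem}

We evaluate $\EY_G$ at a point $\xi$ by setting $x_c=0$ for $c>q$. For any
choice of terminals in $G$ we then have
$\EY_G(\xi)=\sum_\sigma x^\sigma f_G(\sigma)$. Markstr\"om's
\emph{homomorphism polynomial} $\mathcal P_q$ is the same sum over
$q$-colourings with the $x_c$ and all entries of the symmetric matrix $M$
taken as indeterminates. So $\mathcal P_q$ determines $\EY(\xi)$ for each
point with $q$ colours.

Two further polynomials are defined by recursion. Both are multiplicative
over components and take the value $\zeta_j$ on a single vertex with $j$
loops. For an edge $e$ that is not a loop, Tutte's universal
$V$-function~\cite{Tut47} and the loopy polynomial
$\LL_G(t,\zeta_0,\zeta_1,\ldots)$ of~\cite{KNSV} satisfy
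\[
V_G=V_{G-e}+V_{G/e},\qquad \LL_G=t\LL_{G-e}+\LL_{G/\!/e},
\]
where $G/\!/e$ is formed by identifying the ends of $e$ and keeping $e$ as a
loop. Both are determined by $\EU$~\cite{MN,KNSV}. We need this in the
following pointwise form.

\begin{proposition}\label{prop:curves}
Given a point $\xi$, put $\zeta_j=\sum_cx_cy_c^j$.
\begin{enumerate}
\item If $x_ct_c=1$ for all $c$, then $\EY_G(\xi)=V_G(\zeta_0,\zeta_1,\ldots)$.
\item If $x_ct_c=1+t_c$ for all $c$, then
$\EY_G(\xi)=\LL_G(1,\zeta_0,\zeta_1,\ldots)$.
\item If $G$ and $H$ have equally many edges and $\EY_G(\xi)=\EY_H(\xi)$ at
all the points in the second part, then $\LL_G=\LL_H$.
\end{enumerate}
\end{proposition}
\begin{proof}
The value $\EY_G(\xi)$ is multiplicative and equals $\zeta_j$ on a vertex
with $j$ loops. The difference $\EY_G(\xi)-\EY_{G-e}(\xi)$ is a sum over the
colourings in which both ends of $e$ have the same colour $c$, with $e$ and
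its ends contributing $x_c^2t_c$. This factor is $x_c$ in the first case and
$x_cy_c$ in the second, which gives the two recursions.

For the third part let $m$ be the number of edges. If $t$ has degree one and
$\zeta_j$ has degree $j$, the recursion shows that $\LL_G$ and $\LL_H$ are
homogeneous of degree $m$. So it suffices to compare them at $t=1$. At the
points in question with $m+1$ colours,
$\zeta_j=\sum_cy_c^{j+1}/(y_c-1)$. No non-trivial linear combination of the
functions $y^{j+1}/(y-1)$, $0\leq j\leq m$, is constant, so their derivatives
are linearly independent. Thus the map
$(y_1,\ldots,y_{m+1})\mapsto(\zeta_0,\ldots,\zeta_m)$ has non-zero Jacobian
somewhere. Its image contains an open set, on which the two polynomials
agree.
\end{proof}

\section{The hierarchy}

\subsection{The intermediate functions}

Fix $k\geq1$. In indeterminates $y_j$ and $u_{j,a}$, where $1\leq j\leq k$
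and $a\geq1$, define
\[
U^{(k)}_G=\EU_G\Big(z_{a,b}=\sum_{j=1}^ku_{j,a}(y_j-1)^b\Big),\qquad
\chi^{(k)}_G=\Echi_G\Big(v_{a,b}=\sum_{j=1}^ku_{j,a}y_j^b\Big).
\]
Next split the colours into $k$ infinite classes. Let $\vect x^{(j)}$ be the
alphabet of $x$-variables of the $j$th class, and define $Y^{(k)}_G$ from
$\EY_G$ by giving all colours of that class the same edge variable
$\theta_j$. For example, if $G$ is a triangle then
\[
U^{(k)}_G=\Big(\sum_ju_{j,1}\Big)^3
+3\Big(\sum_ju_{j,1}\Big)\Big(\sum_ju_{j,2}\Big)+\sum_ju_{j,3}(y_j+2).
\]
For $k=1$ we recover the ordinary functions, and setting $u_{k+1,a}=0$ shows
that $U^{(k+1)}\succ U^{(k)}$. The argument of~\cite{MN} adapts directly to
each level.

\begin{theorem}\label{th:equiv}
For every $k$, the functions $U^{(k)}$, $\chi^{(k)}$ and $Y^{(k)}$ are
equivalent. On graphs with at most $k$ vertices they determine $\EU$.
\end{theorem}
\begin{proof}
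Grouping the colours in~\eqref{eq:MN} by class gives
\[
Y^{(k)}_G=U^{(k)}_G\big(u_{j,a}=\theta_j^{a-1}p_a(\vect x^{(j)}),\
y_j=1+\theta_j\big).
\]
The expressions substituted are algebraically independent, so $U^{(k)}_G$ can
be recovered from $Y^{(k)}_G$.

Expanding $\chi^{(k)}_G$ gives one monomial for each partition of $V$ whose
blocks carry labels from $\{1,\ldots,k\}$. Suppose that the blocks labelled
$j$ have sizes $\tau_j$ and contain $b_j$ edges in all. Then the monomial is
$\prod_jy_j^{b_j}\prod_{a\in\tau_j}u_{j,a}$. The colourings that induce this
labelled partition contribute
$\prod_j(1+\theta_j)^{b_j}m_{\tau_j}(\vect x^{(j)})$ to $Y^{(k)}_G$. These
products are linearly independent, so the two functions have the same
coefficients in the respective bases.

Finally, write $U^{(k)}_G$ as a polynomial in the $u_{j,a}$ and $y_j-1$. For
$h\leq k$ the coefficient of $\prod_{j=1}^hu_{j,a_j}(y_j-1)^{b_j}$ is the
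coefficient of $\prod_{j=1}^hz_{a_j,b_j}$ in $\EU_G$, multiplied by the
number of permutations preserving the list of pairs $(a_j,b_j)$. If $n\leq k$
this accounts for every monomial of $\EU_G$.
\end{proof}

Say that a point has \emph{level} $k$ if its coordinates $t_c$ take at most
$k$ distinct values. A symmetric function is determined by its restrictions
to finitely many variables. Hence $U^{(k)}_G=U^{(k)}_H$ if and only if
$\EY_G$ and $\EY_H$ agree at every point of level $k$.

\subsection{Frames}

Let $H_1,\ldots,H_N$, with $N\geq2$, be graphs with the same terminal set
$S$. We call them \emph{pieces}, and say that they are \emph{dependent} or
\emph{independent} at a point according as their functions are linearly
dependent or independent there.

Put $W=\{1,\ldots,N\}\times S$. The alternating group $A_N$ acts on $W$
through the first coordinate. A \emph{frame} is a loopless graph $R$ with a
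terminal set $T$, possibly empty, such that $W\subseteq V(R)\setminus T$ and
each element of $A_N$ extends to an automorphism of $R$ fixing $T$ pointwise.
For a permutation $\pi$ of $\{1,\ldots,N\}$, form $R_\pi$ by adding, for each
$i$, a copy of $H_{\pi(i)}$ with its terminals identified with
$\{i\}\times S$. The terminal set of $R_\pi$ is $T$. Let $R^+$ and $R^-$
correspond to the identity and to the transposition $(1\,2)$.

For $\sigma:W\to Q$ let $\sigma_i=\sigma(i,\cdot)$ and
\[
D(\sigma)=\det\big(f_{H_j}(\sigma_i)\big)_{i,j=1}^N.
\]
We write $f_R(\rho,\sigma)$ for the function of $R$ when both $T$ and $W$ are
regarded as terminals.

\begin{proposition}\label{prop:det}
At every point, and for every $\rho:T\to Q$,
\begin{equation}\label{eq:det}
\frac{N!}2\big(f_{R^+}(\rho)-f_{R^-}(\rho)\big)
=\sum_{\sigma:W\to Q}x^\sigma f_R(\rho,\sigma)D(\sigma).
\end{equation}
In particular $f_{R^+}=f_{R^-}$ wherever the pieces are dependent.
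\end{proposition}
\begin{proof}
We have $f_{R_\pi}(\rho)=\sum_\sigma x^\sigma f_R(\rho,\sigma)\prod_i
f_{H_{\pi(i)}}(\sigma_i)$. An automorphism of $R$ extending $\gamma\in A_N$
gives an isomorphism from $R_\pi$ to $R_{\pi\gamma^{-1}}$ that fixes $T$. So
$f_{R_\pi}$ depends only on the sign of $\pi$. Multiplying by this sign and
summing over $\pi$ gives~\eqref{eq:det}. If the pieces are dependent then $D$
is identically zero.
\end{proof}

This is already enough to produce an explicit pair. Let $R$ have as vertices
$1,2,3,4$ and the twelve ordered pairs $ij$ of distinct elements of
$\{1,2,3,4\}$. Join $ij$ to $i$ and to $ji$, and add the four triangles
\[
\{12,23,31\},\quad\{13,34,41\},\quad\{14,42,21\},\quad\{24,43,32\}.
\]
The triangles join $ij$ to $jk$ exactly when $(i,j,k,l)$ is an even
permutation, $l$ being the remaining index. So $A_4$ acts on $R$, which is a
frame with $W=\{1,2,3,4\}$ and no terminals. It is planar, being a
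tetrahedron with each edge subdivided twice and a triangle drawn in each
face. The twelve pairs induce a truncated tetrahedron, a cubic graph with no
$4$-cycle whose only triangles are those listed.

Let $H_1$, $H_2$ and $H_3$ be the stars with $0$, $1$ and $2$ edges, rooted
at their centres, and let $H_4$ be a triangle. Thus $R^+$ has a pendant edge
at $2$, two pendant edges at $3$ and a triangle at $4$, and $R^-$ is obtained
by moving the first pendant edge from $2$ to $1$.

\begin{theorem}\label{th:example}
The simple connected planar graphs $R^+$ and $R^-$, which have $21$ vertices
and $36$ edges, have the same $U$-polynomial and different extended
$U$-polynomials.
\end{theorem}
\begin{proof}
By~\eqref{eq:small}, at a point of level one the four functions are
polynomials in $w$ of degree at most two. So they are dependent, and
Proposition~\ref{prop:det} gives $U_{R^+}=U_{R^-}$.

Now take four colours, with the $x_c$ and $t_c$ indeterminates. Then
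$D(\sigma)=0$ unless $\sigma$ is a permutation. Column operations show that
for the identity it equals the determinant $D_0\neq0$ with rows
$(1,w_c,w_c^2,w_c^2t_c)$. So~\eqref{eq:det} becomes
\[
\EY_{R^+}-\EY_{R^-}=x_1x_2x_3x_4D_0\big(f_R(1,2,3,4)-f_R(3,2,1,4)\big).
\]
The second term in the bracket is obtained from the first by interchanging
$(x_1,y_1)$ and $(x_3,y_3)$. It is therefore enough to show that the
coefficient of
\[
x_cy_c\cdot x_2^3y_2^4\cdot x_4^8y_4^{13}
\]
in $f_R(1,2,3,4)$ is different for $c=1$ and $c=3$.

Consider a colouring with this weight, and let $Z$ be the set of four pairs
not coloured $4$. The twelve pairs and the vertex $4$ span $21$ edges, of
which exactly $8$ must meet $Z$. The number meeting $Z$ is $12-e(Z)+h$, where
$h$ counts the pairs in $Z$ that begin with $4$. As there is no $4$-cycle
among the pairs, $e(Z)\leq4$. So $h=0$ and $Z$ consists of $12$, $23$, $31$
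and one of $21$, $32$, $13$.

One pair in $Z$ has colour $c$, and it must begin with $c$. The other three,
together with the vertex $2$, span four edges. Either they form the triangle,
leaving $13$ or $32$, or they form the path $21,12,23$, leaving $31$. Hence
the coefficient is $1$ for $c=1$ and $2$ for $c=3$.
\end{proof}

\subsection{Choosing a frame}

In general we need a frame for which~\eqref{eq:det} is non-zero at a
prescribed point. Call a point \emph{non-degenerate} if it is non-negative,
$t_1\notin\{0,-1\}$, and any two columns of $M$ are linearly independent. At
such a point the first column of $M$ is positive and at most one $t_c$ is
zero.

We first show that vertex weights can be varied almost freely. Let $F$ be a
loopless graph with terminal set $Q\cup\{v\}$. Its \emph{field} is the vector
$\psi_F\in\reals^q$ whose $c$th entry is the value of $f_F$ when $v$ has
colour $c$ and each terminal $d\in Q$ has colour $d$.

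\begin{proposition}\label{prop:fields}
At a non-degenerate point, the scalar multiples of fields are dense in
$\reals^q$.
\end{proposition}
\begin{proof}
Let $\Phi$ be the closure of this set. It is closed under scalar
multiplication, under entrywise products (by gluing), and under
$u\mapsto MXu$ (as in~\eqref{eq:shift}). Let $\vect 1$ be the all-ones vector
and $e_c$ the $c$th unit vector. We claim that if $t_c\neq0$ then $\Phi$
contains the line $\Lambda_c=\{\vect1+\lambda e_c:\lambda\in\reals\}$. It
suffices to find infinitely many points of $\Lambda_c$ in $\Phi$.

Joining $v$ to the terminal $c$ by $j$ parallel edges gives the field
$\vect1+(y_c^j-1)e_c$. This proves the claim when $y_c\neq0$, and in
particular for $c=1$. It also shows that $\vect1-e_d\in\Phi$ whenever
$t_d\neq0$.

Now suppose that $y_c=0$ and let $\lambda>0$. By taking products, $\Phi$
contains the vector $u$ with $u_1=\lambda$, $u_c=1$, $u_d=0$ for all other
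$d$ with $t_d\neq0$, and $u_d=1$ if $t_d=0$. Write
$\sum_dx_du_d=x_1\lambda+\alpha$, where $\alpha>0$ does not depend on
$\lambda$. The entries of $MXu$ are $y_1x_1\lambda+\alpha>0$ in position $1$,
$x_1\lambda+\alpha-x_c$ in position $c$, and $x_1\lambda+\alpha$ elsewhere.
After scaling and multiplying by a suitable element of $\Lambda_1$, we obtain
\[
\vect1-\frac{x_c}{x_1\lambda+\alpha}\,e_c\in\Phi.
\]
Varying $\lambda$ proves the claim.

So $\Phi$ contains all the lines $\Lambda_c$ with at most one exception.
Scalar multiples of products of their elements form a dense set, and thus
$\Phi=\reals^q$.
\end{proof}

\begin{proposition}\label{prop:frame}
If the pieces are independent at a non-degenerate point, then there is a
frame $R$ such that $f_{R^+}\neq f_{R^-}$ at that point.
\end{proposition}
\begin{proof}
By independence there is $\sigma^0:W\to Q$ with $D(\sigma^0)\neq0$. Let
$O=\{\sigma^0\circ\gamma:\gamma\in A_N\}$. We first allow arbitrary vertex
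weights and use them to eliminate the terms of~\eqref{eq:det} outside $O$.

Let $J$ be the tree with terminal set $W$ in which a centre $o$ is joined to
each $p\in W$ by a path $o,p',p$. Give each non-terminal vertex $v$ of $J$
its own weight vector $u^v\in\reals^q$ in place of $(x_1,\ldots,x_q)$. The
function of $J$ becomes the scalar product $u^o\cdot a_\sigma$, where
\[
a_\sigma(c)=\prod_{p\in W}K_p(c,\sigma(p)),\qquad
K_p=M\operatorname{diag}(u^{p'})M.
\]

We claim that the $u^{p'}$ can be chosen so that any two of the vectors
$a_\sigma$ are linearly independent. Given $\sigma\neq\tau$, pick $p$ with
$\sigma(p)\neq\tau(p)$. Take $u^{p'}=\vect1$ and give every other middle
vertex the weight vector $e_1$. Up to positive scalars, $a_\sigma$ and
$a_\tau$ are then two different columns of $M^2$, each multiplied entrywise
by the positive vector $(M(c,1)^{|W|-1})_c$. Since $M$ is real and symmetric,
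$M^2$ and $M$ have the same kernel, so these columns are independent. Thus
some $2\times2$ minor of $(a_\sigma,a_\tau)$ is a non-zero polynomial in the
$u^{p'}$. The product of these minors over all pairs is also non-zero, which
proves the claim.

For each $\tau\notin O$ we can now choose $u^o$ orthogonal to $a_\tau$ but to
no $a_\sigma$ with $\sigma\in O$, because a real vector space is not a finite
union of proper subspaces. This gives weight vectors $u^{\tau,v}$ for which
the function $h_\tau$ of $J$ vanishes at $\tau$ and nowhere on $O$. Consider
\[
\Pi=\sum_{\sigma:W\to Q}x^\sigma D(\sigma)
\prod_{\tau\notin O}\prod_{\gamma\in A_N}h_\tau(\sigma\circ\gamma).
\]
The terms with $\sigma\notin O$ vanish, and those with $\sigma\in O$ are
equal and non-zero. So $\Pi$, regarded as a polynomial in the vectors
$u^{\tau,v}$, is not identically zero. It is homogeneous in each of these
vectors and $X$ is invertible. By Proposition~\ref{prop:fields} there are
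therefore graphs $F_{\tau,v}$ such that $\Pi\neq0$ when
$u^{\tau,v}=X\psi_{F_{\tau,v}}$ for all $\tau$ and $v$.

To build $R$, take a copy of $J$ for each $\tau\notin O$ and $\gamma\in A_N$,
and identify its terminal $p$ with $\gamma(p)\in W$. At each non-terminal
vertex $v$ of this copy attach a copy of $F_{\tau,v}$, with all of these
graphs sharing the terminal set $T=Q$. The group $A_N$ acts by permuting the
copies, so $R$ is a frame. When $\rho$ is the identity, the right-hand side
of~\eqref{eq:det} is the non-zero value of $\Pi$ just found.
\end{proof}

The frame may have multiple edges. We remove them, and raise the girth and
connectivity, by interpolation arguments of the kind that Jaeger, Vertigan
and Welsh~\cite{JVW} applied to stretchings and thickenings.

\begin{theorem}\label{th:lift}
Let $g\geq3$ and $r,\kappa\geq2$. Suppose that the pieces have girth at least
$g$ and are independent at a non-degenerate point $\xi$. Then there are $r$
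graphs of girth at least $g$, all with the same number of edges, such that
\begin{enumerate}
\item their values of $\EY(\xi)$ are pairwise distinct;
\item their values of $\EY(\eta)$ are equal at every point $\eta$ where the
pieces are dependent.
\end{enumerate}
If every vertex of every piece is a terminal, the graphs may be chosen to be
$\kappa$-connected.
\end{theorem}
\begin{proof}
Until the last paragraph we work at $\xi$. By Proposition~\ref{prop:frame}
there are a frame $R$ and a colouring $\rho$ of $T$ for which
$\Delta=f_{R^+}(\rho)-f_{R^-}(\rho)$ is non-zero. Adding isolated terminals,
we may assume that $|T|\geq\kappa$.

Replace every edge of $R$ by a path with $\ell\geq1$ edges. The result is a
frame, and its difference $\Delta(\ell)$ is a fixed polynomial in the entries
of $(MX)^\ell X^{-1}$. The matrix $MX$ is similar to the real symmetric
matrix $X^{1/2}MX^{1/2}$, so $\Delta(\ell)$ is an exponential sum for
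$\ell\geq1$. As $\Delta(1)\neq0$, we can choose $\ell\geq g$ with
$\Delta(\ell)\neq0$. Call the new frame $R$. A cycle of $R^\pm$ that does not
lie in a piece contains one of the new paths, and so does any path between
two terminals. Thus
\begin{equation}\label{eq:far}
\text{$R^\pm$ has girth at least $g$, and its terminals are at mutual
distance at least $g$.}
\end{equation}

Suppose next that every vertex of every piece is a terminal, so that $R$,
$R^+$ and $R^-$ have the same vertex set $Z$. Take a $\kappa$-connected graph
$B$ of girth at least $g$, with a set of terminals at mutual distance at
least $g$ labelled by $Z$. For each automorphism $\gamma$ of $R$ fixing $T$
pointwise, take a copy of $B$ with its terminals relabelled by $\gamma$, and
glue these copies to form $B^*$. The function $f_{B^*}$ is strictly positive:
all its terms are non-negative, and colouring every non-terminal vertex $1$
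gives a positive term.

Attaching $j$ copies of $B^*$ to $R$ along $Z$ gives a frame with terminal
set $T$. Its difference has the form $\sum_\phi c_\phi f_{B^*}(\phi)^j$,
where $\phi$ runs over the colourings of $Z$ that extend $\rho$. This is an
exponential sum that is non-zero at $j=0$, and hence at some $j\geq1$.
Replace $R$ by this frame. Property~\eqref{eq:far} still holds, since a path
in a copy of $B$ between two vertices of $Z$ has length at least $g$.
Moreover $R^+$ and $R^-$ are now $\kappa$-connected, being spanned by
$\kappa$-connected graphs that share at least $\kappa$ vertices.

In either case, let $G_j$, for $0\leq j\leq2r$, be formed by gluing $j$
copies of $R^+$ and $2r-j$ copies of $R^-$ along $T$. These graphs have
equally many edges, and by~\eqref{eq:far} they have girth at least $g$. They
are $\kappa$-connected if $R^+$ and $R^-$ are. At every point
\[
\EY_{G_j}=\sum_{\rho}x^\rho f_{R^+}(\rho)^jf_{R^-}(\rho)^{2r-j}.
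\]
Where the pieces are dependent this does not depend on $j$, by
Proposition~\ref{prop:det}. At $\xi$, the functions $f_{R^\pm}$ are positive
for the same reason as $f_{B^*}$, so for $0<j<2r$
\[
\EY_{G_{j+1}}-2\EY_{G_j}+\EY_{G_{j-1}}
=\sum_\rho x^\rho f_{R^+}^{\,j-1}f_{R^-}^{\,2r-j-1}(f_{R^+}-f_{R^-})^2>0.
\]
A strictly convex sequence takes no value more than twice, so $r$ of the
$G_j$ have distinct values at $\xi$.
\end{proof}

\subsection{The evaluations determined by each level}

It remains to find pieces that detect the number of values taken by the
$t_c$.

\begin{proposition}\label{prop:pieces}
Let $\xi$ be a point at which the $t_c$ take more than $k$ distinct non-zero
values. Let $g\geq3$, with $g=3$ if only two of the $t_c$ are non-zero. Then
there are pieces of girth at least $g$, all of whose vertices are terminals,
that are independent at $\xi$ and dependent at every point of level $k$.
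\end{proposition}
\begin{proof}
Let $F$ consist of $k$ cycles of length $g$ that share a vertex $o$ and are
otherwise disjoint. Make every vertex a terminal. For $A\subseteq E(F)$ put
\[
\epsilon_A(\sigma)=\prod_{uv\in A}t_{\sigma(u)}\delta(\sigma(u),\sigma(v)).
\]
Since $f_{F|A}=\sum_{A'\subseteq A}\epsilon_{A'}$, the functions $f_{F|A}$
and the functions $\epsilon_A$ span the same space $\mathcal W$.

Call $A$ \emph{closed} if none of the $k$ cycles has exactly one edge outside
$A$. For closed $A$, let $\nu(A)$ be the number of cycles contained in $A$,
and form $A^\circ$ by deleting one edge from each of them. Consider the list
of functions
\begin{equation}\label{eq:list}
t_{\sigma(o)}^{\,j}\,\epsilon_{A^\circ}(\sigma),\qquad
A\text{ closed},\quad 0\leq j\leq\nu(A),
\end{equation}
and let $N$ be its length. Any $g-1$ edges of a cycle contribute
$t_{\sigma(o)}^{g-1}$ if the cycle is monochromatic and zero otherwise, and
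the last edge contributes a further factor $t_{\sigma(o)}$. So every
$\epsilon_{A'}$ is in the list, and every member of the list is some
$\epsilon_{A'}$. Thus the list spans $\mathcal W$.

At a point of level $k$, some non-zero polynomial of degree $k$ vanishes at
all the $t_c$. So the members of~\eqref{eq:list} with $A=E(F)$ are dependent
and $\dim\mathcal W<N$. We show that $\dim\mathcal W=N$ at $\xi$. Any $N$ of
the graphs $F|A$ whose functions form a basis at $\xi$ will then serve as
pieces. Suppose that at $\xi$
\[
\sum_{A\text{ closed}}P_A(t_{\sigma(o)})\,\epsilon_{A^\circ}(\sigma)=0
\quad\text{for all }\sigma,
\]
where the $P_A$ are polynomials with $\deg P_A\leq\nu(A)\leq k$.

Assume first that at least three of the $t_c$ are non-zero, and suppose that
$A$ is minimal with $P_A\neq0$. Contracting $A$ turns each cycle into a
vertex or a cycle of length at least two, so the contracted graph has a
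proper $3$-colouring. Hence, for each $c$ with $t_c\neq0$, there is a
colouring $\sigma$ with $\sigma(o)=c$ that uses only colours $d$ with
$t_d\neq0$ and whose set of monochromatic edges is exactly $A$. For closed
$A'$ we have $\epsilon_{A'^\circ}(\sigma)\neq0$ if and only if
$A'\subseteq A$. Minimality gives $P_A(t_c)=0$. So $P_A$ has more than $k$
roots, a contradiction.

Otherwise exactly two colours have $t_c\neq0$, and their values are distinct.
Then $k=1$ and $F$ is a triangle. The closed sets are $\emptyset$, the single
edges and $E(F)$, and only the last has $\nu>0$. Using the two colours, we
can make a given edge $e$ the only monochromatic one, in either colour $c$.
So $P_\emptyset+t_cP_{\{e\}}=0$ for two values of $t_c$, whence
$P_\emptyset=P_{\{e\}}=0$. The two constant colourings then give two roots of
$P_{E(F)}$, which must also vanish.
\end{proof}

We can now prove our main result.

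\begin{theorem}\label{th:main}
Let $k\geq1$ and let $\xi=(x_1,\ldots,x_q;t_1,\ldots,t_q)$ satisfy $x_c>0$
and $t_c\geq-1$ for all $c$. The equivalent functions $U^{(k)}$, $\chi^{(k)}$
and $Y^{(k)}$ determine $\EY(\xi)$ on simple graphs if and only if
\begin{enumerate}
\item the $t_c$ take at most $k$ distinct non-zero values, or
\item $q=2$ and $(1+t_1)(1+t_2)=1$.
\end{enumerate}
If neither condition holds, then for all $r$ and $\kappa$ there are $r$
simple $\kappa$-connected graphs with the same $U^{(k)}$ and pairwise
distinct values of $\EY(\xi)$. If in addition at least three of the $t_c$ are
non-zero, these graphs may be chosen to have arbitrarily large girth.
\end{theorem}
\begin{proof}
Suppose that the first condition holds, and choose distinct non-zero numbers
$\theta_1,\ldots,\theta_k$ that include every non-zero $t_c$. In $U^{(k)}_G$
put $y_j=1+\theta_j$ and $u_{j,a}=\theta_j^{a-1}\sum_{c:t_c=\theta_j}x_c^a$,
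and then add $\sum_{c:t_c=0}x_c$ to $u_{1,1}$. The resulting values of the
$z_{a,b}$ agree with those in~\eqref{eq:MN}, except possibly when $a=1$ and
$b>0$. These variables do not occur in $\EU_G$ if $G$ is loopless, so we
obtain $\EY_G(\xi)$.

Under the second condition $M(c,d)=\sqrt{y_cy_d}$, so
\[
\EY_G(\xi)=\prod_{v\in V}\big(x_1y_1^{\deg(v)/2}+x_2y_2^{\deg(v)/2}\big).
\]
For loopless $G$, the coefficients of $x_1^n$ and $x_1^{n-1}x_2$ in $Y_G$ are
$(1+t)^{|E|}$ and $\sum_v(1+t)^{|E|-\deg(v)}$. So $Y_G$ determines the
degrees, and hence $\EY_G(\xi)$.

Now suppose that neither condition holds. Merging all the colours with
$t_c=0$ into one, and adding their weights, does not change $\EY(\xi)$. So
assume that there is at most one such colour. The $t_c$ take at least two
non-zero values, so we may renumber to make $t_1\notin\{0,-1\}$. If
$q\geq3$, any two columns of $M$ are distinct and both have a $1$ in some
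row, so they are independent. If $q=2$, no merging took place and
$\det M=y_1y_2-1\neq0$. Thus $\xi$ is non-degenerate. Apply
Theorem~\ref{th:lift} to the pieces from Proposition~\ref{prop:pieces}. The
resulting graphs agree at every point of level $k$, so they have the same
$U^{(k)}$.
\end{proof}

\begin{corollary}\label{cor:strict}
For all $k$, $r$, $\kappa$ and $g$ there are $r$ simple $\kappa$-connected
graphs of girth at least $g$ with the same $U^{(k)}$ and pairwise distinct
$U^{(k+1)}$. In particular their extended $U$-polynomials are pairwise
distinct.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:main} with all $x_c=1$ and
$(t_1,\ldots,t_{k+2})=(1,1,2,\ldots,k+1)$. This point has level $k+1$.
\end{proof}

The case $k=1$ of the next corollary answers Problem~6.4 of~\cite{Mar}.

\begin{corollary}
On simple graphs, $U^{(k)}$ determines the restriction of $\EY$ to $q$
colours if and only if $q\leq k$. In particular it does not determine
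$\mathcal P_{k+1}$.
\end{corollary}
\begin{proof}
Every point with at most $k$ colours has level $k$. For $q>k$, apply
Theorem~\ref{th:main} with $x_c=1$ and $t_c=c$.
\end{proof}

\subsection{The $V$-function and the loopy polynomial}

One motivation in~\cite{MN} for extending the three functions was to capture
the $V$-function. No finite level does this.

\begin{corollary}\label{cor:VL}
Corollary~\ref{cor:strict} remains true with $U^{(k+1)}$ replaced by $V$, and
also with $U^{(k+1)}$ replaced by $\LL$.
\end{corollary}
\begin{proof}
Take $q=k+2$ and $t_c=c$, with $x_c=1/c$ in the first case and $x_c=1+1/c$ in
the second. Then use Theorem~\ref{th:main} and Proposition~\ref{prop:curves}.
\end{proof}

Taking $k=1$ disproves one implication of the conjecture
in~\cite[Section~8]{KNSV}. Different pieces dispose of the other.

\begin{theorem}\label{th:loopy}
For every $r$ there are $r$ simple graphs with the same loopy polynomial and
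pairwise distinct $U$-polynomials.
\end{theorem}
\begin{proof}
From~\eqref{eq:small} we obtain
\begin{equation}\label{eq:triangle}
f_K=2f_P-(s^2+\beta)+(1+t_c)w^2,
\end{equation}
which for $t_c=-1$ is a case of the triangle relation of Orellana and
Scott~\cite{OS}. We use seven rooted pieces. The first four are the stars
with $0$, $1$, $2$ and $3$ edges, rooted at their centres. The fifth and
sixth are obtained by gluing the last of these stars to $P$ and to $K$. The
seventh is obtained from the same star by applying the operation
in~\eqref{eq:shift} three times, so its function is $(s+w)^3w^3$ plus a
polynomial in $w$ of degree at most two. Put $h=(s+w)^3$.
By~\eqref{eq:small} and~\eqref{eq:triangle}, at every point the seven
functions span the same space as
\[
1,\quad w,\quad w^2,\quad h,\quad (sw+w^2)h,\quad (1+t_c)w^2h,\quad w^3h.
\]
If $x_ct_c=1+t_c$ for all $c$, the last two coincide and the pieces are
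dependent.

Let $\xi$ be the non-degenerate point with $q=7$, $x_c=c$ and $t_c=1$. Here
$s\neq0$, so the span contains $h$, $wh$, $w^2h$ and $w^3h$, and therefore
every polynomial in $w$ of degree at most six. Since $w$ takes seven distinct
values, the pieces are independent at $\xi$. Apply Theorem~\ref{th:lift} with
$g=3$. The resulting graphs have the same loopy polynomial by
Proposition~\ref{prop:curves}. Their $U$-polynomials are distinct because
$\xi$ has level one.
\end{proof}

Since $\EU\succ U$, the loopy polynomial does not determine $\EU$ on simple
graphs. The refined loopy polynomial of~\cite{KNSV} is equivalent to $\EU$,
so this also answers the second equivalence problem in the introduction to
that paper.

\section{Conclusions and open problems}

The functions considered here are related as follows, where those in the same
column are equivalent.
\[
\begin{array}{ccccccccc}
\EU & & & & U^{(3)} & & U^{(2)} & & U\\
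\Echi & \succ & \cdots & \succ & \chi^{(3)} & \succ & \chi^{(2)} & \succ & \chi\\
\EY & & & & Y^{(3)} & & Y^{(2)} & & Y
\end{array}
\]
None of these relations can be reversed, even for simple graphs of prescribed
minimum connectivity and girth. The first column determines $V$ and $\LL$,
and no other column determines either. On simple graphs, neither of $U$ and
$\LL$ determines the other.

By Theorem~\ref{th:example} and the computation in~\cite{KNSV}, the least
order of two simple graphs with equal $U$ and different $\EU$ lies between
$12$ and $21$. We do not know its value, nor how the corresponding order for
$U^{(k)}$ grows with $k$. Our proof also leaves open whether the graphs in
Theorem~\ref{th:main} can have large girth when exactly two of the $t_c$ are
non-zero, and what the classification becomes when negative or complex
weights are allowed.

\end{document}
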